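\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ree}{\mathbb{R}^{n+1}}
\newcommand{\pom}{\partial\Omega}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\title[$\eps$-approximators via the maximum principle]{$\eps$-approximators in uniform domains via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

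\begin{document}

\begin{abstract}
Let $\Omega\subset\ree$, $n\ge1$, be a uniform domain whose boundary is $n$-Ahlfors regular, and let $L$ be a divergence form elliptic operator with real, bounded, measurable coefficients, symmetric or not. Bortz, Poggi, Tapiola and Tolsa proved that if the elliptic measure of $L$ belongs to $A_\infty(\sigma)$, then bounded solutions to $Lu=0$ are $\eps$-approximable for every $\eps\in(0,1)$. We give a short proof of their theorem. Apart from the $A_\infty$ hypothesis, the only PDE estimates it needs are the maximum principle, Harnack's inequality, and interior and boundary H\"older continuity. It uses no square function estimates, Green functions, corona decompositions or elliptic measures of subdomains.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

If $u$ is a bounded harmonic function in a half-space $\Omega$, then $|\nabla u(Y)|^2\dist(Y,\pom)\,dY$ is a Carleson measure, but $|\nabla u(Y)|\,dY$ need not be one. Varopoulos \cite{Var} and Garnett \cite[Chapter VIII]{Gar} found a substitute for the missing estimate: $u$ is a uniform limit of functions that satisfy it. This property is called \emph{$\eps$-approximability}. Dahlberg \cite{Dah} proved it in Lipschitz domains, and Hofmann, Martell and Mayboroda \cite{HMM} in complements of uniformly rectifiable sets. For elliptic operators with rough coefficients and the connection with elliptic measure, see \cite{KKPT,HKMP,HR}. The constructions in these later works depend on comparing non-tangential maximal functions with square functions.

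Bortz, Poggi, Tapiola and Tolsa \cite{BPTT} showed that in a uniform domain with Ahlfors regular boundary, the $A_\infty$ condition for elliptic measure is sufficient, even if the boundary is purely unrectifiable. The purpose of this paper is to give an elementary proof of their theorem. We write $\sigma:=\mathcal H^n|_{\pom}$ and $\delta(X):=\dist(X,\pom)$. The remaining terminology is explained in Section \ref{s:prelim}.

\begin{theorem}[{\cite[Theorem 1.1]{BPTT}}]\label{t:main}
Suppose that $\Omega\subset\ree$, $n\ge1$, is a uniform domain and that $\pom$ is $n$-Ahlfors regular (Definition \ref{d:domain}). Suppose that $L=-\dv A\nabla$ is a real, bounded, possibly non-symmetric elliptic operator with $\omega_L\in A_\infty(\sigma)$ (Definition \ref{d:ainfty}). Given $\eps\in(0,1)$ and a solution $u\in W^{1,2}_{\mathrm{loc}}(\Omega)\cap L^\infty(\Omega)$ to $Lu=0$, one can find $\Phi\in C^\infty(\Omega)$ with the following properties:
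\begin{enumerate}
\item[i)] $\|u-\Phi\|_{L^\infty(\Omega)}\le\eps\|u\|_{L^\infty(\Omega)}$;
\item[ii)] for all $x\in\pom$ and $r>0$,
\[
\iint_{B(x,r)\cap\Omega}|\nabla\Phi(Y)|\,dY\le C_\eps\|u\|_{L^\infty(\Omega)}\,r^n;
\]
\item[iii)] $|\nabla\Phi(X)|\le C_\eps\|u\|_{L^\infty(\Omega)}/\delta(X)$ for all $X\in\Omega$;
\item[iv)] $|\Phi(X)-\Phi(Y)|\le C_\eps\|u\|_{L^\infty(\Omega)}|X-Y|/\delta(X)$ whenever $|X-Y|\le\delta(X)/2$;
\item[v)] $\Phi$ converges non-tangentially $\sigma$-a.e.\ to a function $\varphi\in L^\infty(\pom)$.
\end{enumerate}
The constant $C_\eps$ is determined by $\eps$, $n$, and the corkscrew, Harnack chain, Ahlfors regularity, ellipticity and $A_\infty$ constants.
\end{theorem}

The main task is to prove a Carleson packing condition for the dyadic cubes at which $u$ has moved by more than $\eps$ since the previous stopping time. The argument in \cite{BPTT}, the only earlier one we know in this generality, starts from the $L^2$ Carleson measure estimate (see \cite{CHMT}) and a corona decomposition for elliptic measure \cite{AGMT}. It refines that decomposition into regimes of four types. The hardest type is treated, in the spirit of \cite{DJK}, by comparing the Green function and elliptic measure of $\Omega$ with those of sawtooth subdomains, which are uniform by \cite{HM}. A BV approximator is then built as in \cite{HMM}, and smoothness and boundary values are obtained as in \cite{HT}.

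We use none of these results. Our replacement is a one-sided estimate, Lemma \ref{l:key}. Suppose that most points of a boundary cube $R$ lie in many subcubes whose Whitney regions meet $\{u\le a\}$. The lemma says that $u(Y_R)$ can then exceed $a$ only slightly, where $Y_R$ is a point above $R$ that does not depend on $u$. Each layer of subcubes improves the upper bound for $u-a$ by a fixed factor, by Harnack's inequality and the maximum principle. Each layer also produces an error, but these errors enter as a weighted average and so do not accumulate. Applying the lemma to $u$ and to $-u$ shows that $u$ cannot cross an interval $(a,b)$ many times above most of $R$. The packing condition follows by a John--Nirenberg argument. A partition of unity then gives a smooth global approximator directly.

Several of the ideas are classical. Stopping when $u$ has moved by $\eps$, and freezing its value between stopping times, goes back to \cite{Gar,Dah}; see also \cite{HMM,HR,BPTT}. Treating one pair of levels at a time is familiar from Doob's upcrossing argument and from Carleson's corona construction \cite{Car}. Lemma \ref{l:key} is a quantitative relative of the results on dominating sequences in the disk \cite{BSZ,Bon}, and its iteration is modeled on the usual proof of oscillation decay from Harnack's inequality. We use the $A_\infty$ condition in a form close to the criterion of Bennewitz and Lewis \cite{BL}. Finally, the packing condition is a dyadic quantitative Fatou theorem. Such theorems are deduced from $\eps$-approximability in \cite{Gar,KKPT,BH}, and we argue in the opposite direction.

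Theorem \ref{t:main} does not specify how $C_\eps$ depends on $\eps$, and we do not track this dependence. In particular, we do not recover the order $\eps^{-2}$ of the intermediate packing estimates in \cite{BPTT}. The converse theorem and the application to Varopoulos extensions in that paper are not revisited here.

Section \ref{s:prelim} contains the definitions and all the results that we quote. Three auxiliary lemmas are proved in Section \ref{s:prep}, and Theorem \ref{t:main} is proved in Section \ref{s:proof}.

\section{Preliminaries}\label{s:prelim}

From now on, $\Omega$ and $L$ are as in Theorem \ref{t:main}. A constant is \emph{structural} if it depends only on the quantities other than $\eps$ listed at the end of that theorem. Constants denoted by $C$, or implicit in $\lesssim$ and $\approx$, are structural unless a subscript shows a further dependence. We set $\Delta(x,r):=B(x,r)\cap\pom$ and $r_0:=\diam(\pom)\in(0,\infty]$.

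\subsection{Uniform domains, Ahlfors regularity and cones}

\begin{definition}\label{d:domain}
A domain $\Omega$ is \emph{uniform} if the following two conditions hold.
\begin{enumerate}
\item[(a)] (Corkscrews.) For some $\gamma\in(0,1)$ and all $x\in\pom$ and $0<r<\diam(\Omega)$, there is a point $Y_{x,r}$ with $B(Y_{x,r},\gamma r)\subset B(x,r)\cap\Omega$.
\item[(b)] (Harnack chains.) Any $Y,Z\in\Omega$ with $|Y-Z|\le\lambda\min\{\delta(Y),\delta(Z)\}$ are joined by a chain of at most $C_\lambda$ open balls $B_i\subset\Omega$ with $B_i\cap B_{i+1}\ne\emptyset$ and $\diam(B_i)\approx\dist(B_i,\pom)$.
\end{enumerate}
The boundary is \emph{$n$-Ahlfors regular} if $\sigma(\Delta(x,r))\approx r^n$ for $x\in\pom$ and $0<r<r_0$. The upper bound then holds for all $r>0$.
\end{definition}

For $x\in\pom$ and $m>1$, let $\Gamma^m(x):=\{Y\in\Omega:|Y-x|<m\delta(Y)\}$. \emph{Non-tangential convergence} at $x$ will mean convergence as $Y\to x$ within $\Gamma^m(x)$, for every $m$.

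\subsection{Dyadic cubes and Whitney regions}

We use the cubes of David and Christ, indexed so that $\diam(Q)\le\ell(Q)$.

\begin{lemma}[\cite{Chr,DS}]\label{l:cubes}
There are structural constants $a_0,\theta>0$ and partitions $\dd_k$, $k\in\mathbb Z$, of $\pom$ into Borel sets such that $\dd_{k+1}$ refines $\dd_k$ and every $Q\in\dd_k$ has the following properties, where $\ell(Q):=2^{-k}$.
\begin{enumerate}
\item[(a)] $\diam(Q)\le\ell(Q)$, and $\Delta(x_Q,a_0\ell(Q))\subset Q$ for some $x_Q\in Q$.
\item[(b)] $\sigma(\{y\in Q:\dist(y,\pom\setminus Q)\le t\ell(Q)\})\lesssim t^\theta\ell(Q)^n$ for all $t>0$.
\end{enumerate}
\end{lemma}

If $\pom$ is bounded, we take $\dd_k=\{\pom\}$ for $2^{-k}\ge r_0$. Cubes with different side lengths are regarded as different, even if they coincide as sets. We write $\dd$ for the family of all cubes, and $\dd(R)$ for the family consisting of $R$ and its descendants. We always have $\sigma(Q)\lesssim\ell(Q)^n$, and $\sigma(Q)\approx\ell(Q)^n$ if $\ell(Q)<r_0$. By (a), a ball of radius $C2^{-k}$ meets boundedly many cubes of $\dd_k$. Applying (b) to the cubes of side length $\ell(Q)$ near $Q$ therefore gives
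\begin{equation}\label{e:collar}
\sigma(\{y\in\pom\setminus Q:\dist(y,Q)\le t\ell(Q)\})\lesssim t^\theta\ell(Q)^n,\qquad 0<t\le1.
\end{equation}

\begin{definition}
A family $\Ac\subset\dd$ satisfies a \emph{Carleson packing condition} with constant $C_{\Ac}$, or simply \emph{packs}, if
\[
\sum_{Q\in\Ac\cap\dd(R)}\ell(Q)^n\le C_{\Ac}\,\ell(R)^n\qquad\text{for all }R\in\dd.
\]
\end{definition}

Any family with boundedly many cubes of each side length packs, since the sum is then dominated by a geometric series.

The \emph{Whitney region} of $Q\in\dd$ is the open set
\[
U_Q:=\{Y\in\Omega:\dist(Y,Q)<\ell(Q),\ \delta(Y)>\gamma\ell(Q)/8\}.
\]
If $\ell(Q)<r_0$, it contains the corkscrew point $X_Q:=Y_{x_Q,\ell(Q)}$. We have $\gamma\ell(Q)/8<\delta<\ell(Q)$ on $U_Q$, and each ball $B(Y,\delta(Y)/2)$ meets boundedly many Whitney regions.

The smaller sets $\{Y\in\Omega:\dist(Y,Q)\le\ell(Q)/2,\ \delta(Y)\ge\ell(Q)/4\}$ already cover $\Omega$. Indeed, given $Y$, take a cube that contains a boundary point nearest to $Y$ and has $2\delta(Y)\le\ell(Q)<4\delta(Y)$. The $\ell(Q)/8$-neighborhood of the smaller set lies in $U_Q$. Normalizing bump functions in the usual way, we obtain a locally finite partition of unity:
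\begin{equation}\label{e:partition}
0\le\psi_Q\in C_c^\infty(U_Q),\qquad|\nabla\psi_Q|\lesssim\ell(Q)^{-1},\qquad\sum_{Q\in\dd}\psi_Q=1\ \text{ in }\Omega.
\end{equation}
Here $\psi_Q=0$ if $U_Q$ is empty.

\subsection{Solutions and elliptic measure}

The matrix $A$ is real and measurable, with $|A|\le\Lambda$ and $A\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$. A \emph{solution} is the continuous representative of a weak solution $v\in W^{1,2}_{\mathrm{loc}}(\Omega)$ to $Lv=0$ in all of $\Omega$. We need three interior facts \cite[Chapter 8]{GT}. The maximum principle says that $\max_Kv=\max_{\partial K}v$ for non-empty compact sets $K\subset\Omega$. Harnack's inequality says that $\sup_Bv\lesssim\inf_Bv$ if $B$ is a ball and $v\ge0$ in $2B\subset\Omega$. The De Giorgi--Nash estimate says that, for a structural $\alpha>0$,
\begin{equation}\label{e:holder}
|v(X)-v(Y)|\lesssim\Big(\frac{|X-Y|}{\delta(X)}\Big)^\alpha\|v\|_{L^\infty(\Omega)}\qquad\text{if }|X-Y|\le\delta(X)/2.
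\end{equation}

For elliptic measure in this setting, including the case $n=1$, we refer to \cite{DFM,HKM}. Each $\omega^Y=\omega_L^Y$ is a Borel measure on $\pom$ of mass at most $1$, and $Y\mapsto\omega^Y(E)$ is a solution for every Borel set $E\subset\pom$. For $f\in C_c(\pom)$, the solution $u_f(Y)=\int f\,d\omega^Y$ attains the boundary values $f$ continuously.

We also need boundary H\"older continuity \cite[Lemma 11.32]{DFM}. Let $x\in\pom$ and let $r\in(0,r_0]$ be finite. If a solution $0\le v\le1$ vanishes continuously on $\Delta(x,r)$, then $v(Y)\lesssim(|Y-x|/r)^\alpha$ in $\Omega$. Apply this at radius $r/2$ to $v=1-u_f$, where $\mathbf 1_{\Delta(x,r/2)}\le f\le\mathbf 1_{\Delta(x,r)}$. The result is
\begin{equation}\label{e:boundary}
1-\omega^Y(\Delta(x,r))\lesssim\Big(\frac{|Y-x|}{r}\Big)^\alpha,\qquad Y\in\Omega.
\end{equation}

\begin{definition}\label{d:ainfty}
We write $\omega_L\in A_\infty(\sigma)$ if there are $C,s>0$ such that
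\[
\omega^Y(E)\le C\Big(\frac{\sigma(E)}{\sigma(\Delta(x,r))}\Big)^s\omega^Y(\Delta(x,r))
\]
whenever $x\in\pom$, $0<r<r_0/4$, $E\subset\Delta(x,r)$ is Borel and $Y\in\Omega\setminus B(x,4r)$.
\end{definition}

\section{Preparations for Theorem \ref{t:main}}\label{s:prep}

\subsection{Two consequences of the PDE estimates}

We will apply Harnack's inequality to solutions that are non-negative only in part of $\Omega$, so we record where the Harnack chains lie. For $Y\in\Omega$ and $H\ge2$, let
\[
V_H(Y):=\{X\in\Omega:|X-Y|\le H\delta(X)\}.
\]

\begin{lemma}\label{l:harnack}
For each $\lambda\ge1$ there is $H\ge2$, depending only on $\lambda$ and structural constants, with the following property. If $|Y-Z|\le\lambda\min\{\delta(Y),\delta(Z)\}$ and $v$ is a solution with $v\ge0$ on $V_H(Y)$, then $v(Z)\le Hv(Y)$.
\end{lemma}

\begin{proof}
Join $Y$ to $Z$ by a Harnack chain. On each of its balls, $\delta$ is comparable to the diameter of the ball. Hence every point $X$ of the chain satisfies $\delta(X)\approx_\lambda\delta(Y)$ and $|X-Y|\lesssim_\lambda\delta(Y)$. For large $H$, the set $V_H(Y)$ thus contains $B(X,\delta(X)/2)$ for every such $X$. At most $C_\lambda$ applications of Harnack's inequality give $v(Z)\lesssim_\lambda v(Y)$, and we enlarge $H$ if necessary.
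\end{proof}

The next lemma contains everything we need about elliptic measure.

\begin{lemma}\label{l:omega}
There are structural constants $C_1\ge1$ and $\kappa\in(0,1)$ for which the following statements hold. Call a cube $R$ \emph{small} if $\ell(R)\le\kappa r_0$.
\begin{enumerate}
\item[(a)] If $E\subset\pom$ is Borel and $\omega^Y(E)\ge1/2$, then $\dist(Y,E)\le C_1\delta(Y)$.
\item[(b)] If $R$ is small, then $\{Y\in\Omega:\omega^Y(R)\ge1/2\}$ is bounded.
\item[(c)] Let $\eta\in(0,1)$. There are $\beta\in(0,1/2)$, depending only on $\eta$ and structural constants, and for each small $R$ a point $Y_R\in\Omega$ with $\delta(Y_R)\ge\beta\ell(R)$, such that
\[
\omega^{Y_R}(E)\ge1-\eta\quad\text{for all Borel }E\subset R\text{ with }\sigma(R\setminus E)\le2\beta\sigma(R).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $y\in\pom$ with $|Y-y|=\delta(Y)$, and let $r:=\dist(y,E)\le r_0$. If $r>0$, then $E$ misses $\Delta(y,r)$, and \eqref{e:boundary} gives $1/2\lesssim(\delta(Y)/r)^\alpha$. Thus $\dist(Y,E)\le\delta(Y)+r\lesssim\delta(Y)$.

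(b) If $M\ge2$ and $M\ell(R)<r_0/4$, the $A_\infty$ condition on $\Delta(x_R,M\ell(R))$ gives $\omega^Y(R)\le CM^{-ns}$ for $Y\notin B(x_R,4M\ell(R))$. Fix $M$ with $CM^{-ns}<1/2$, and then fix $\kappa<\min\{1/(4M),\gamma/8\}$.

(c) Let $Y_R:=Y_{x_R,t\ell(R)}$. Since $R\supset\Delta(x_R,a_0\ell(R))$, by \eqref{e:boundary} we can choose $t=t(\eta)\in(0,1)$ so that $\omega^{Y_R}(R)\ge1-\eta/2$. The point $Z:=Y_{x_R,8\ell(R)/\gamma}$ lies outside $B(x_R,8\ell(R))$. By Lemma \ref{l:harnack} and the $A_\infty$ condition on $\Delta(x_R,2\ell(R))$,
\[
\omega^{Y_R}(R\setminus E)\lesssim_\eta\omega^Z(R\setminus E)\lesssim\beta^s.
\]
Take $\beta\le\gamma t$ so small that this yields $\omega^{Y_R}(R\setminus E)\le\eta/2$.
\end{proof}

\subsection{A criterion for packing}

For $\Ac\subset\dd$ and $R\in\dd$, let
\[
O_i(\Ac,R):=\{x\in R: x\text{ lies in at least $i$ cubes of }\Ac\cap\dd(R)\}.
\]
For $i\ge1$, the \emph{$i$-th layer} of $\Ac\cap\dd(R)$ consists of those of its cubes that have exactly $i-1$ proper ancestors in $\Ac\cap\dd(R)$. These cubes are disjoint, and their union is $O_i(\Ac,R)$. The following lemma of John--Nirenberg type is well known (compare \cite[Part IV]{DS}).

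\begin{lemma}\label{l:JN}
Let $N\in\mathbb N$ and $\beta\in(0,1)$. If $\sigma(O_N(\Ac,R))\le(1-\beta)\sigma(R)$ for every small cube $R$, then $\Ac$ packs with constant $CN/\beta$.
\end{lemma}

\begin{proof}
Let $R$ be small, write $O_i=O_i(\Ac,R)$, and let $i\ge0$. If $P$ belongs to the $(i+1)$-th layer, then $O_{i+N}\cap P=O_N(\Ac,P)$. Summing over $P$ gives
\[
\sigma(O_{i+N})\le(1-\beta)\sigma(O_{i+1})\le(1-\beta)\sigma(O_i).
\]
Consequently,
\[
\sum_{Q\in\Ac\cap\dd(R)}\ell(Q)^n\approx\sum_{i\ge1}\sigma(O_i)\le\frac N\beta\,\sigma(R).
\]
If $R$ is not small, sum this estimate over its maximal small subcubes. Among the remaining cubes there are boundedly many of each side length, so they contribute at most $C\ell(R)^n$.
\end{proof}

\section{Stopping cubes and approximators: proof of Theorem \ref{t:main}}\label{s:proof}

Fix $\eps\in(0,1)$ and a bounded solution $u$. By homogeneity we may assume that $\|u\|_{L^\infty(\Omega)}=1$.

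\subsection{The stopping cubes and their packing}

Fix $x_0\in\pom$, and let
\[
\Tc:=\{Q\in\dd:\dist(x_0,Q)\le2\ell(Q)\}.
\]
This family has boundedly many cubes of each side length, so it packs. It contains all sufficiently large ancestors of any given cube, and all cubes with $\ell(Q)\ge r_0/2$.

We define a family $\Sc\supset\Tc$ of \emph{stopping cubes} recursively, from ancestors to descendants. For $Q\notin\Tc$, let $Q^*$ be the smallest proper ancestor of $Q$ that belongs to $\Sc$. By the last property of $\Tc$ we have $\ell(Q^*)<r_0$, so $X_{Q^*}$ is defined. We declare that
\begin{equation}\label{e:stop}
Q\in\Sc\quad\Longleftrightarrow\quad|u(Y)-u(X_{Q^*})|>\eps\ \text{ for some }Y\in U_Q.
\end{equation}

\begin{lemma}\label{l:packing}
The family $\Sc$ packs, with a constant depending only on $\eps$ and structural constants.
\end{lemma}

We deduce this from the next lemma, which is proved in Section \ref{s:key}.

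\begin{lemma}\label{l:key}
Let $\eta\in(0,1)$, and let $\beta$ and $Y_R$ be as in Lemma \ref{l:omega}(c). There is $N\in\mathbb N$, depending only on $\eta$ and structural constants, with the following property. Let $w\le1$ be a solution, and let $\Ac$ be a family of cubes such that each $U_P$, $P\in\Ac$, contains a point $Z_P$ with $w(Z_P)\le0$. Then, for every small cube $R$,
\[
\sigma(O_N(\Ac,R))>(1-\beta)\sigma(R)\quad\Longrightarrow\quad w(Y_R)\le3\eta.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:packing}]
Consider the intervals $I=[a,b]\subset[-1,1]$ with $a\in\frac\eps2\mathbb Z$ and $b=a+\frac\eps2$. There are at most $4/\eps$ of them. Let $\Sc_I$ consist of the cubes $Q\in\Sc\setminus\Tc$ for which $U_Q\cup U_{Q^*}$ meets both $\{u\le a\}$ and $\{u\ge b\}$. By \eqref{e:stop}, every cube of $\Sc\setminus\Tc$ belongs to some $\Sc_I$. It is therefore enough to show that each $\Sc_I$ packs.

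Fix $I$, and take $\beta$ and $N$ corresponding to $\eta:=\eps/25$. Let $\Ac^-$ and $\Ac^+$ be the families of cubes whose Whitney regions meet $\{u\le a\}$ and $\{u\ge b\}$, respectively. Let $R$ be small. Suppose that $x$ lies in distinct cubes $Q_1,\dots,Q_{2N}\in\Sc_I\cap\dd(R)$, listed by decreasing side length. Since $Q_{2i}^*\in\dd(Q_{2i-1})$, the $N$ pairs $\{Q_{2i},Q_{2i}^*\}$ are disjoint subfamilies of $\dd(R)$. Each pair includes a member of $\Ac^-$ and a member of $\Ac^+$. Hence
\[
O_{2N}(\Sc_I,R)\subset O_N(\Ac^-,R)\cap O_N(\Ac^+,R).
\]
Suppose that $\sigma(O_{2N}(\Sc_I,R))>(1-\beta)\sigma(R)$. Lemma \ref{l:key} then applies to $w=(u-a)/2$ with $\Ac^-$, and to $w=(b-u)/2$ with $\Ac^+$. Adding the two conclusions gives
\[
\frac\eps4=\frac{u(Y_R)-a}2+\frac{b-u(Y_R)}2\le6\eta=\frac{6\eps}{25},
\]
which is false. Thus $\sigma(O_{2N}(\Sc_I,R))\le(1-\beta)\sigma(R)$ for every small $R$, and $\Sc_I$ packs by Lemma \ref{l:JN}.
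\end{proof}

\subsection{Proof of Lemma \ref{l:key}: a one-sided estimate}\label{s:key}

We first choose the constants, each of which depends only on $\eta$ and structural constants. By \eqref{e:collar}, there is $\tau\in(0,\beta)$ such that for every small cube $P$ the collar
\[
G_P:=\{y\in\pom\setminus P:\dist(y,P)\le2\tau\ell(P)\}
\]
satisfies $\sigma(G_P)\le\beta\sigma(P)$. Let $H$ be given by Lemma \ref{l:harnack} for $\lambda:=\max\{3C_1/\tau,24/\gamma\}$, and put $c:=1/H$. Choose positive integers $p$ and $J$ with
\[
2^p\ge H+1\qquad\text{and}\qquad(1-c)^J\le\eta,
\]
and set $N:=pJ$.

Assume that $\sigma(O_N(\Ac,R))>(1-\beta)\sigma(R)$. By monotone convergence, the same inequality holds for a finite subfamily of $\Ac\cap\dd(R)$. We may thus assume that $\Ac$ is a finite subset of $\dd(R)$.

\medskip
\noindent\emph{Step 1: regions and barriers.} For $1\le j\le J$, let $\Fc_j$ be the $(pj)$-th layer of $\Ac$, and define
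\begin{gather*}
D_j:=\{Y\in\Omega:\dist(Y,P)\ge\tau\ell(P)\text{ for all }P\in\Fc_j\},\\
E_j:=\bigcup_{P\in\Fc_j}P\ \setminus\bigcup_{P\in\Fc_j}G_P,\qquad h_j(Y):=2\big(1-\omega^Y(E_j)\big).
\end{gather*}
Put also $D_{J+1}:=\Omega$. Each $h_j$ is a non-negative solution. The cubes of $\Fc_j$ are disjoint and cover $O_N(\Ac,R)$, so $\sigma(R\setminus E_j)\le2\beta\sigma(R)$. Since $\tau<\beta$, Lemma \ref{l:omega}(c) gives
\begin{equation}\label{e:pole}
Y_R\in D_j\qquad\text{and}\qquad h_j(Y_R)\le2\eta.
\end{equation}

The regions are nested in the following strong sense:
\begin{equation}\label{e:nested}
Y\in D_j\quad\Longrightarrow\quad V_H(Y)\subset D_{j+1}.
\end{equation}
This is trivial for $j=J$. For $j<J$, let $X\in V_H(Y)$ and $P'\in\Fc_{j+1}$. The cube $P'$ has an ancestor $P\in\Fc_j$ with $\ell(P)\ge2^p\ell(P')$. Since $|X-Y|\le H\delta(X)\le H\dist(X,P')$, we get
\[
2^p\tau\ell(P')\le\dist(Y,P)\le\dist(Y,P')\le(H+1)\dist(X,P').
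\]
Hence $\dist(X,P')\ge\tau\ell(P')$, which proves \eqref{e:nested}. In particular, $D_j\subset D_{j+1}$.

\medskip
\noindent\emph{Step 2: the gain from one layer.} Let $1\le j\le J$, and let $v$ be a solution such that $v\le1$ on $D_{j+1}$ and $v(Z_P)\le0$ for all $P\in\Fc_j$. We claim that
\begin{equation}\label{e:gain}
v-ch_j\le1-c\qquad\text{on }D_j.
\end{equation}
Since $v\le1$ on $D_j$, the inequality is clear at points of $D_j$ where $h_j\ge1$. It remains to prove it on
\[
K:=\{Y\in D_j:h_j(Y)\le1\}=\{Y\in D_j:\omega^Y(E_j)\ge1/2\}.
\]
This set is relatively closed in $\Omega$, and it is bounded by Lemma \ref{l:omega}(b). By Lemma \ref{l:omega}(a), every $Y\in K$ satisfies
\begin{equation}\label{e:height}
C_1\delta(Y)\ge\dist(Y,E_j).
\end{equation}
The right-hand side is at least $\tau\min_{P\in\Fc_j}\ell(P)>0$, so $K$ is a compact subset of $\Omega$. By the maximum principle for $v-ch_j$, it suffices to check \eqref{e:gain} at the points $Y\in\partial K$ with $h_j(Y)<1$.

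Such a point $Y$ belongs to $D_j$ but not to its interior. As $\Fc_j$ is finite, we have $\dist(Y,P)=\tau\ell(P)$ for some $P\in\Fc_j$. Every point of $E_j$ lies either in $P$ or at distance greater than $2\tau\ell(P)$ from $P$. In both cases its distance from $Y$ is at least $\tau\ell(P)$. By \eqref{e:height} and the definition of $U_P$,
\[
\delta(Y)\ge\frac{\tau\ell(P)}{C_1},\qquad\delta(Z_P)\ge\frac{\gamma\ell(P)}8,\qquad|Y-Z_P|\le3\ell(P).
\]
The solution $1-v$ is non-negative on $V_H(Y)$ by \eqref{e:nested}. Lemma \ref{l:harnack} now gives
\[
1\le1-v(Z_P)\le H\big(1-v(Y)\big),
\]
so $v(Y)\le1-c$. Since $h_j\ge0$, this proves \eqref{e:gain}.

\medskip
\noindent\emph{Step 3: iteration.} Define solutions
\[
w_{J+1}:=w,\qquad w_j:=\frac{w_{j+1}-ch_j}{1-c}\quad(j=J,\dots,1).
\]
All of them are non-positive at every $Z_P$, because $h_j\ge0$. By Step 2 and downward induction, $w_j\le1$ on $D_j$ for every $j$. By \eqref{e:pole}, we have $w_1(Y_R)\le1$ and
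\[
w_{j+1}(Y_R)-2\eta=(1-c)w_j(Y_R)+ch_j(Y_R)-2\eta\le(1-c)\big(w_j(Y_R)-2\eta\big).
\]
It follows that $w(Y_R)\le2\eta+(1-c)^J\le3\eta$. \qed

\subsection{Gluing the approximator}

For each cube $Q$ we define a smooth function $u_Q$ on $U_Q$. If $Q\notin\Sc$, let $u_Q$ be the constant $u(X_{Q^*})$. If $Q\in\Sc$, let $u_Q$ be the convolution of $u$ with a standard mollifier supported in $B(0,\rho\ell(Q))$, where $\rho\in(0,\gamma/16)$. By \eqref{e:stop} in the first case and \eqref{e:holder} in the second, we can fix $\rho=\rho(\eps)$ so that, for every $Q$,
\begin{equation}\label{e:local}
|u_Q-u|\le\eps,\qquad|u_Q|\le1,\qquad|\nabla u_Q|\le C_\eps\ell(Q)^{-1}\qquad\text{on }U_Q.
\end{equation}
The approximator is
\[
\Phi:=\sum_{Q\in\dd}\psi_Qu_Q\in C^\infty(\Omega).
\]

\begin{proof}[Proof of Theorem \ref{t:main}]
Properties i) and iii) follow from \eqref{e:partition}, \eqref{e:local} and the bounded overlap of the Whitney regions. Integrating iii) along the segment from $X$ to $Y$ gives iv).

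\medskip
\noindent\emph{Property ii).} Fix a structural constant $M\ge1$ such that
\begin{equation}\label{e:neighbors}
U_P\cap U_Q\ne\emptyset\quad\Longrightarrow\quad\ell(P)\le M\ell(Q)\ \text{ and }\ \dist(P,Q)\le M\ell(Q).
\end{equation}
For $S\in\dd$, we collect the subcubes near the top or the edge of $S$:
\[
\Ec(S):=\big\{Q\in\dd(S):\min\{\ell(S),\dist(Q,\pom\setminus S)\}\le M\ell(Q)\big\}.
\]
Let $\Bc:=\bigcup_{S\in\Sc}\Ec(S)$, and note that $\Sc\subset\Bc$. We show that $\Bc$ packs and that $\nabla\Phi$ vanishes outside its Whitney regions.

Among the cubes of $\Ec(S)$ with $\ell(Q)\ge\min\{r_0,\ell(S)/M\}$, there are boundedly many of each side length. The other cubes of $\Ec(S)$ have $\sigma(Q)\approx\ell(Q)^n$, and all their points lie within distance $(M+1)\ell(Q)$ of $\pom\setminus S$. By Lemma \ref{l:cubes}(b), those of side length $2^{-k}\ell(S)$ have total measure at most $C2^{-k\theta}\ell(S)^n$. Summing over $k$, we obtain
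\[
\sum_{Q\in\Ec(S)}\ell(Q)^n\lesssim\ell(S)^n.
\]
If $S$ is an ancestor of $R$, then $\Ec(S)\cap\dd(R)\subset\Ec(R)$. So every cube of $\Bc\cap\dd(R)$ belongs to $\Ec(R)$, or to $\Ec(S)$ for some $S\in\Sc\cap\dd(R)$. By Lemma \ref{l:packing},
\begin{equation}\label{e:Bpacks}
\sum_{Q\in\Bc\cap\dd(R)}\ell(Q)^n\lesssim\ell(R)^n+\sum_{S\in\Sc\cap\dd(R)}\ell(S)^n\lesssim_\eps\ell(R)^n.
\end{equation}

Now suppose that $Y\in\Omega\setminus\bigcup_{Q\in\Bc}U_Q$, and let $P,Q$ be cubes with $Y\in U_P\cap U_Q$. Neither is a stopping cube. Since $Q\notin\Ec(Q^*)$, \eqref{e:neighbors} shows that $\ell(P)<\ell(Q^*)$ and that $P$ meets $Q^*$. Thus $Q^*$ is a proper ancestor of $P$, and so $P^*\in\dd(Q^*)$. By symmetry, $P^*=Q^*$. All the functions $u_Q$ with $Y\in U_Q$ are therefore the same constant, and $\nabla\Phi(Y)=0$ by \eqref{e:partition}.

Finally, let $x\in\pom$ and $r>0$. If $U_Q$ meets $B(x,r)$, then $\ell(Q)+\dist(x,Q)\lesssim r$. All such cubes $Q$ descend from boundedly many cubes of side length comparable to $r$. By iii) and \eqref{e:Bpacks},
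\[
\iint_{B(x,r)\cap\Omega}|\nabla\Phi|\,dY\lesssim_\eps\sum_{\substack{Q\in\Bc\\U_Q\cap B(x,r)\ne\emptyset}}\ell(Q)^n\lesssim_\eps r^n.
\]

\medskip
\noindent\emph{Property v).} We show that, at almost every boundary point, $\Phi$ is constant near the vertex of each cone. For an integer $m\ge2$ and a cube $S$, let
\[
S^{(m)}:=\{x\in\pom:\dist(x,S)\le(m+1)\ell(S)\},
\]
so that $\sigma(S^{(m)})\lesssim m^n\ell(S)^n$. By Lemma \ref{l:packing}, these measures have a finite sum over the stopping cubes with $\ell(S)\le1$ that meet any fixed ball. By the Borel--Cantelli lemma, $\sigma$-a.e.\ $x$ belongs, for each $m$, to $S^{(m)}$ for only finitely many $S\in\Sc$ with $\ell(S)\le1$. By Lemma \ref{l:cubes}(b), $\sigma$-a.e.\ $x$ also satisfies $\dist(x,\pom\setminus R)>0$ for every cube $R\ni x$.

Fix a point $x$ with both properties. It lies in a smallest stopping cube $S(x)$. Given $m$, choose a cube $R\ni x$ such that $x\notin S^{(m)}$ for all $S\in\Sc$ with $\ell(S)\le\ell(R)$. Then $R\notin\Sc$ and $R^*=S(x)$. If $Y\in\Gamma^m(x)\cap U_Q$, then
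\[
\dist(x,Q)\le(m+1)\ell(Q)\qquad\text{and}\qquad\ell(Q)\lesssim|Y-x|.
\]
When $Y$ is close enough to $x$, these inequalities force $Q\in\dd(R)$. The first one also gives $x\in P^{(m)}$ for every cube $P$ between $Q$ and $R$, inclusive, so none of these is a stopping cube. Hence $u_Q$ is the constant $u(X_{S(x)})$. Consequently,
\[
\Phi(Y)=u(X_{S(x)})=:\varphi(x)
\]
for all $Y\in\Gamma^m(x)$ sufficiently close to $x$. The function $\varphi$ does not depend on $m$ and satisfies $|\varphi|\le1$. It is measurable because each set $\{x:S(x)=S\}$ is Borel. This proves v) and the theorem.
\end{proof}

\end{document}
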